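\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ca}{\mathcal A}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\cl}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cs}{\mathcal S}
\newcommand{\vm}{\mathbf m}
\newcommand{\vn}{\mathbf n}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\begin{document}
\title{Almost prime values of binary forms with two prime variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using Vojta's inequality we obtain the optimal level of distribution for the values $f(p_1,p_2)$ of an irreducible binary form of degree $k$ at pairs of primes. Barring local obstructions, infinitely many of these values have at most $[k/2]+1$ prime factors.
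\end{abstract}

\section{Introduction}

Bunyakovsky conjectured that an irreducible integer polynomial with no fixed prime divisor takes infinitely many prime values. Sieve methods give approximations to this in which primes are replaced by the numbers $P_r$, those having at most $r$ prime factors counted with multiplicity. For a polynomial of degree $k$, Richert \cite{richert} obtained $P_{k+1}$ at integer arguments and $P_{2k+1}$ at prime arguments. Irving \cite{irving2} reduced the latter to $P_{k+O(\log k)}$.

More is known for an irreducible binary form $f$ of degree $k$. Greaves \cite{greaves} showed that $f(m,n)$ is infinitely often a $P_{[k/2]+1}$, and Heath-Brown \cite{hb} that $m^3+2n^3$ is infinitely often prime. For quadratic forms one can find prime values with one variable prime, by the work of Fouvry and Iwaniec \cite{fi} and of Lam, Schindler and Xiao \cite{lsx}. For certain such forms Green and Sawhney \cite{gs} do so with both variables prime. When $k\geq3$, Irving \cite{irving} proved that $f(p,n)$ is infinitely often a $P_{[3k/4]+1}$. With two prime variables the large sieve yields only $P_{k+1}$ (compare \cite{greaves2}). We will show that Greaves's bound $[k/2]+1$ survives when both variables are prime.

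\begin{thm}\label{main}
Let $f\in\Z[x,y]$ be a binary form of degree $k\geq3$, irreducible over $\Q$. Suppose that for every prime $p$ there is an $n$ with $p\nmid nf(1,n)$. Then, for all large $N$,
$$\#\{p_1,p_2\leq N:\ f(p_1,p_2)\text{ is a }P_{[k/2]+1}\}\gg\frac{N^2}{(\log N)^3}.$$
\end{thm}

For example, $p_1^3+2p_2^3$ is infinitely often a $P_2$. Under the slightly weaker local hypothesis of \cite{irving} we obtain the following, which improves the main theorem of that paper in every degree.

\begin{cor}\label{oneprime}
Let $f$ be irreducible of degree $k\geq3$, and suppose that $f(1,n)$ has no fixed prime divisor. Then $f(p,n)$ is a $P_{[k/2]+1}$ for infinitely many pairs $(p,n)$.
\end{cor}

The proofs have one deep input. This is the height inequality conjectured by Vojta \cite[Conjecture 2.3]{vojta}, a proof of which was announced in 2026. We take it from \cite[Theorem 2.2]{conductor}, and state the case we need as Theorem \ref{vojta}. We have not examined its proof, and a reader who prefers not to rely on so recent a result should regard Theorem \ref{main} and Corollary \ref{oneprime} as conditional on it. Without it, an adaptation of the double sieve of \cite{irving2} gives a weaker bound, which still improves on \cite{irving} for large $k$.

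\begin{thm}\label{weak}
Independently of Theorem \ref{vojta}, Theorem \ref{main} holds with $[k/2]+1$ replaced by $[k/2+C\sqrt k]$, where $C$ is an absolute constant.
\end{thm}

Theorem \ref{main} comes from a level of distribution. We count the pairs $p_1,p_2\leq N$ with $d\mid f(p_1,p_2)$, on average over $d\leq N^{2-\delta}$. The exponent $2$ is best possible, and should be compared with Irving's $4/3$ for one prime variable. The precise statement, and a version for two arbitrary sequences, are in Section \ref{sec:lod}. Our method does not produce prime values, even for cubic forms.

Like Daniel \cite{daniel} and Irving, we divide the solutions of $d\mid f(m,n)$ into lattices. Irving applies Poisson summation to the unrestricted variable, which we do not have. Instead we join $(m_1,m_2)$ to $(n_1,n_2)$ when $(m_1,n_1)$ and $(m_2,n_2)$ lie in a common lattice, and show that walks of bounded length spread over almost the whole of the resulting graph. Cancellation is then deduced in the manner of Sarnak and Xue \cite{sx} and of Bourgain and Gamburd \cite{bg}. To count the walks we use Vojta's inequality to bound a set of integer points by a set of tangent vectors. Tangent vectors of this kind are suggested by Vojta's analogy with Nevanlinna theory and by Pasten's arithmetic derivatives \cite{pasten}. Uniformity is obtained from fibre powers, an idea of Caporaso, Harris and Mazur \cite{chm}. For earlier deductions of counting bounds from statements of this type see McKinnon \cite{mck} and Ben-Porath \cite{bp}.

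We write $(a;b)$ for a greatest common divisor, $x\sim y$ for $y\leq x<2y$, and $\|\cdot\|$ for the Euclidean norm of a vector or sequence. The length of a shortest nonzero vector of a lattice $\lambda$ is $\min\lambda$, and $\lambda^*$ is the dual lattice. The height of a rational point is the largest modulus of the numerators and denominators of its coordinates. In estimates $\epsilon$ is arbitrarily small and may change from line to line. Implied constants may depend on $f$, $\epsilon$ and the other fixed parameters.

\section{Counting Points by Tangent Vectors}

We need Vojta's inequality only for rational points.

\begin{thm}[Vojta's inequality]\label{vojta}
Let $X$ be a smooth projective variety over $\Q$, let $E$ be a reduced normal crossings divisor and $H$ an ample divisor, and let $\epsilon>0$. Fix a model of $(X,E)$ over $\Z[1/a]$. Then, for $z\in X(\Q)$ outside a proper Zariski closed subset, the logarithmic heights satisfy
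$$h_{K_X+E}(z)\leq\sum_{p\nmid a,\ z\bmod p\,\in E}\log p+\epsilon h_H(z)+O(1).$$
\end{thm}

Let $\cR$ be a finite set of rational functions on an affine variety over $\Q$. We always suppose that $\cR$ contains the coordinates. Let $z$ be a rational point at which these functions are regular. Given a rational tangent vector $\dot z$ at $z$, write $r$ for the value of $r\in\cR$ at $z$ and $\dot r$ for its derivative along $\dot z$. We call $\dot z$ \emph{admissible} if, for each $r\in\cR$,
$$\text{either}\quad r=\dot r=0,\qquad\text{or}\quad r\neq0\ \text{ and }\ \operatorname{rad}(r)\,\dot r/r\in\Z.$$
Here $\operatorname{rad}(r)$ is the product of the primes dividing the numerator or denominator of $r$. In particular, for every prime $p$,
\begin{equation}\label{local}
v_p(\dot r)\geq v_p(r)-1,\qquad\text{and}\qquad v_p(r)\geq0\ \Longrightarrow\ v_p(\dot r)\geq0.
\end{equation}
The \emph{size} of $\dot z$ is the maximum of $|\dot r/r|$ over the nonzero $r$. The admissible vectors form a lattice, and size is a norm on its span.

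For a lattice $\Gamma$ in a normed space let $\Pi(\Gamma)$ be the product of its successive minima. If $\Gamma'$ is a primitive sublattice, and $\Gamma/\Gamma'$ has the quotient norm, then the theorems of John and Minkowski give
\begin{equation}\label{filter}
\Pi(\Gamma)\asymp\Pi(\Gamma')\Pi(\Gamma/\Gamma'),
\end{equation}
with constants depending only on the rank.

\begin{lem}\label{deriv}
Let $Z$ be an irreducible affine variety over $\Q$, and fix $\cR$ and $\epsilon>0$. At every $z\in Z(\Q)$ outside a proper closed subset there is a lattice $\Gamma$ of admissible vectors, of rank $\dim Z$, with $\Pi(\Gamma)\ll\operatorname{height}(z)^\epsilon$.
\end{lem}

\begin{proof}
We may assume that $Z(\Q)$ is dense, and we may ignore functions which vanish identically. Choose a smooth projective $X$, birational to $Z$, on which each $r$ is a morphism to $\mathbb P^1$ and the union $E$ of all their zeros and poles has normal crossings. These properties hold over some $\Z[1/a]$.

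Let $\mathcal T=T_X(-\log E)$. Each $dr/r$ is a global section of the dual bundle. By compactness we can therefore give $\mathcal T$ continuous norms, at the real place and at the primes dividing $a$, in which every $dr/r$ has norm at most $1$. At other primes we use the model. For $z\notin E$ this defines a Euclidean lattice $\Gamma_0$ in the tangent space. On it every $\dot r/r$ is an integer, and size is at most length. Since $\det\mathcal T=-K_X-E$, the logarithm of its covolume is $h_{K_X+E}(z)+O(1)$.

Suppose that $p\nmid a$ and $z\bmod p\in E$. The map $\mathcal T\to T_X$ is not injective on the fibre at $z\bmod p$. Hence there is a $\xi_p\in\Gamma_0\setminus p\Gamma_0$ for which $\xi_p/p$ is a $p$-integral vector of $T_X$. Along $\xi_p/p$ we have $p\dot r/r\in\Z$ for all $r$. If $r(z)$ is a $p$-adic unit then $r$ is regular and invertible at $z\bmod p$, so that $\dot r/r\in\Z$. Thus $\xi_p/p$ is admissible. Adjoining all these vectors to $\Gamma_0$ divides the covolume by the product of the primes concerned. Theorem \ref{vojta} and Minkowski's second theorem complete the proof.
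\end{proof}

For the next two lemmas fix $C,\epsilon>0$ and a finite set $\cR$ of quotients of integer polynomials in variables $x=(x_1,\dots,x_n)$ and parameters $b=(b_1,\dots,b_{n_0})$. Give $b$ an integer value, and let $S\subset\Q^n$ be a set of points at which no denominator vanishes. Suppose that $b$ and the points of $S$ have height at most $N^C$. Derivatives are taken with respect to $x$ only, and implied constants are independent of $b$, $S$ and $N$.

\begin{lem}\label{algebraic}
Let $1\leq s\leq n$. Suppose that, at each point of $S$, every lattice $\Gamma$ of admissible vectors of rank at least $s$ has $\Pi(\Gamma)\geq N^\epsilon$. Then any $s$ of the coordinates satisfy a nonzero polynomial equation of degree $O(1)$ on $S$. In particular $\#S\ll1$ if $s=1$.
\end{lem}

\begin{proof}
Otherwise there are examples $(N_i,b_i,S_i)$ in which $x_1,\dots,x_s$, say, satisfy no equation of degree at most $i$. Necessarily $N_i\to\infty$. Fix $t$ with $t\epsilon>Cn_0+1$. For $j=1,\dots,t$ we choose $x_i^{(j)}\in S_i$ as follows. Enumerate the integer polynomials $\Phi(b,x^{(1)},\dots,x^{(j-1)};y_1,\dots,y_s)$. Substitute the values already chosen into the first $\nu_i$ of them, and multiply together the nonzero results. If $\nu_i\to\infty$ slowly then the product has degree at most $i$. We take $x_i^{(j)}$ to be a point whose first $s$ coordinates are not a zero of it.

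Let $Z$ be minimal among the closed sets over $\Q$ which contain infinitely many of the points $(b_i,x_i^{(1)},\dots,x_i^{(t)})$, and keep only these points. Then $Z$ is irreducible and each proper closed subset contains finitely many of them. By construction, the first $s$ coordinates of $x^{(j)}$ are algebraically independent over $\Q(b,x^{(1)},\dots,x^{(j-1)})$ in $\Q(Z)$.

Apply Lemma \ref{deriv} with the coordinates of $b$ and all the functions $r(b,x^{(j)})$. For large $i$ we obtain $\Gamma$ with $\Pi(\Gamma)\ll N_i$. For $0\leq j\leq t$ let $\Gamma_j$ be the sublattice on which $\dot b,\dot x^{(1)},\dots,\dot x^{(j)}$ vanish. A vector with $\dot b\neq0$ has size at least $N_i^{-C}$, so $\Pi(\Gamma/\Gamma_0)\geq N_i^{-Cn_0}$. The component $\dot x^{(j)}$ embeds $\Gamma_{j-1}/\Gamma_j$ in the admissible vectors at $x_i^{(j)}$ without increasing norms. This quotient has rank at least $s$, because the generic rank of a set of differentials is the corresponding transcendence degree. Hence (\ref{filter}) gives $\Pi(\Gamma)\gg N_i^{t\epsilon-Cn_0}$, a contradiction.
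\end{proof}

\begin{lem}\label{count}
Suppose that $S\subset\Z^n$, and that at each point of $S$ there are at most $T$ admissible vectors of size at most $N^\epsilon$, including zero. Then $\#S\ll N^\epsilon T$.
\end{lem}

\begin{proof}
We may assume that $T\leq\#S$. Put $K=6N^\epsilon T$ and let $P$ be the least prime exceeding $K+N^{C+\epsilon}$. A nonzero admissible $\dot x$ of size at most $N^\epsilon$ is an integer vector which is nonzero modulo $P$. For random $a\in\{1,\dots,P\}^n$, the probability that $a\cdot\dot x$ is within $N^\epsilon P/K$ of a multiple of $P$ is thus at most $3N^\epsilon/K$. So for some $a$ there is no such $\dot x$ at half of the points of $S$.

Divide these points into $O(K)$ sets, in each of which
$$0\leq a\cdot x-c-Pu\leq P/K$$
for a fixed integer $c\in[0,P]$ and some integer $u=u(x)$. Adjoin $u$ to the variables, $a,c,P$ to the parameters, and $a\cdot x-c-Pu$ to $\cR$. An admissible $(\dot x,\dot u)$ of size at most $N^\epsilon$ has $|a\cdot\dot x-P\dot u|\leq N^\epsilon P/K$. This forces $\dot x=0$ and then $\dot u=0$. By Lemma \ref{algebraic} each set has $O(1)$ elements.
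\end{proof}

\section{A Bilinear Estimate for Lattices}

\subsection{Introduction}

Put $g(T)=f(1,T)$. From now on $d$ is squarefree, and $\rho$ runs over the roots of $g$ modulo $d$ which are coprime to $d$. Their number is $\nu(d)\ll d^\epsilon$. We write
$$\lambda(d,\rho)=\{(m,n)\in\Z^2:n\equiv\rho m\pmod d\}$$
and let $\cl(D)$ be the set of these lattices with $d\sim D$.

\begin{thm}\label{bilinear}
For any $\delta,\sigma\in(0,1)$ there is a $c>0$ with the following property. Let $\alpha,\beta$ be complex sequences supported on $[1,N]$ with $\|\alpha\|^2,\|\beta\|^2\leq N$. Suppose that one of them has sum at most $N^{1-\sigma}$ in modulus over every arithmetic progression. Then for $1\leq D\leq N^{2-\delta}$ we have
$$\sum_{\lambda\in\cl(D)}\Big|\sum_{(m,n)\in\lambda}\alpha_m\beta_n\Big|\ll N^{2-c}.$$
\end{thm}

By symmetry we may suppose that the hypothesis on progressions holds for $\alpha$. We will often use the fact that a convex set of area $A$ and diameter $O(L)$ contains
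\begin{equation}\label{points}
\frac{A}{\det\lambda}+O\Big(\frac{L}{\min\lambda}+1\Big)
\end{equation}
points of any translate of a plane lattice $\lambda$. A nonzero $x\in\lambda(d,\rho)$ has $d\mid f(x)\neq0$, so it belongs to only $O(\|x\|^\epsilon)$ of our lattices. As $\min\lambda\ll D^{1/2}$, it follows that
\begin{equation}\label{short}
\#\{\lambda\in\cl(D):\min\lambda\leq L\}\ll L^2D^\epsilon,\qquad\sum_{\lambda\in\cl(D)}\frac1{\min\lambda}\ll D^{1/2+\epsilon}.
\end{equation}

Let $\tau=\min(\delta,\sigma)/400$ and let $C_1$ be a large constant. For large $N$ define $M,V,W,U$ by
$$V=M^\tau,\qquad W=V^{1/2},\qquad MW=C_1N,\qquad U=MD^{-1/2}.$$
Then $U\geq V^{100}$ and $W^3\leq N^\sigma$. Fix a prime $q\sim U^{2/3}$ and put $Y=U/q$, so that $Y\asymp U^{1/3}$ and $Y\geq V^{30}$. Let $\cl$ consist of the $\lambda\in\cl(D)$ with $\min\lambda\geq D^{1/2}/V$.

\subsection{Constructing a Graph}

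Let $\cg$ be the set of integer $2\times2$ matrices $\gamma$ whose entries are at most $C_0V$ in modulus, with $|\gamma_{11}|\geq2|\gamma_{12}|$, and whose determinant is a prime $\ell\sim V^2$. Here $C_0$ is a large absolute constant. The rows of $\gamma$ generate a lattice with minimum $\gg V$, which determines $\gamma$ up to $O(1)$ possibilities. The same is true of the columns. Conversely, at least half of the $\ell+1$ sublattices of $\Z^2$ of index $\ell$ have minimum at least $V/4$, and each of these is the row lattice of some $\gamma\in\cg$. Each $\ell$ therefore occurs $\asymp V^2$ times, and $\#\cg\asymp V^4/\log V$.

An \emph{edge} is a triple $e=(\lambda,\gamma,B')$, where $\lambda\in\cl$, $\gamma\in\cg$, and $B'$ is a $2\times2$ matrix with rows in $\lambda\cap[-M/V,M/V]^2$. We write
$$B=\gamma B'=\begin{pmatrix}m_1&n_1\\m_2&n_2\end{pmatrix},\qquad x_i=(m_i,n_i)\in\lambda.$$
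The columns $\vm$ and $\vn$ of $B$ are the \emph{left} and \emph{right vertices} of $e$. This gives a bipartite multigraph on two copies of $\Z^2\cap[-2C_0M,2C_0M]^2$. By (\ref{points}) the number of pairs $(\lambda,B')$ is
\begin{equation}\label{pairs}
\ll D^{1+\epsilon}(U/V)^4\ll M^{2+\epsilon}U^2V^{-4}.
\end{equation}

Suppose that $\lambda=\lambda(d,\rho)$. Let $d_0\asymp d$ be the part of $d$ coprime to $f(1,0)f(0,1)\operatorname{disc}f$. By Hensel's lemma we may fix the integer $\rho$ so that $d_0^2\mid g(\rho)$. Let $d_e$ be the product of the primes $p\mid d_0$ for which $p^2$ divides neither $f(x_1)$ nor $f(x_2)$, and put
$$\vz=(\vn-\rho\vm)/d_0,\qquad\Lambda_e=\Z\vz+d_e\Z^2.$$
For $p\mid d_0$ we have $p\nmid g'(\rho)$ and
\begin{equation}\label{taylor}
\begin{split}
f(x_i)&\equiv m_i^{k-1}g'(\rho)d_0z_i\pmod{p^2},\\
\nabla f(x_i)&\equiv m_i^{k-1}g'(\rho)(-\rho,1)\pmod p.
\end{split}
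\end{equation}
Thus $p\mid d_e$ if and only if $p\nmid m_1m_2z_1z_2$. In particular $\Lambda_e^*/\Z^2$ is cyclic of order $d_e$. Interchanging the variables of $f$ leaves $\Lambda_e$ unchanged, so our statements about left vertices will also hold for right vertices.

\begin{lem}\label{tangent}
If $\cR$ contains $r_e=f(x_2)/f(x_1)$, then every admissible vector at $(\vm,\vn)$ satisfies $\dot\vn-\rho\dot\vm\in\Lambda_e$.
\end{lem}

\begin{proof}
For $p\mid d_e$ the number $r_e$ is a $p$-adic unit, so $\dot r_e/r_e\in\Z_p$. Multiplying by $d_0$ and using (\ref{taylor}), we find that $(\dot n_i-\rho\dot m_i)/z_i$ has the same value modulo $p$ for $i=1$ and $i=2$.
\end{proof}

Let $0<\kappa\leq\tau/100$. We call $e$ \emph{$\kappa$-regular} if
\begin{enumerate}
\item[(i)] $(q\ell;\det B')=1$, and neither column of $B$ vanishes modulo $\ell$;
\item[(ii)] $\min\Lambda_e\geq D^{1/2}M^{-\kappa}$.
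\end{enumerate}
Under (i) we have $\ell\,\|\det B$ and $(q\ell;d)=1$. Moreover $B$ determines $e$ up to $O(M^\epsilon)$ possibilities: there are $O(M^\epsilon)$ choices for $\lambda$ and $O(1)$ for $\ell$, and then $\gamma\Z^2=B\Z^2+\ell\Z^2$. Under (ii), $\Lambda_e$ has a basis of length $O(D^{1/2}M^\kappa)$, and
\begin{equation}\label{dual}
d_e\gg DM^{-2\kappa},\qquad\min\Lambda_e^*=d_e^{-1}\min\Lambda_e\gg UM^{-1-\kappa}.
\end{equation}

\begin{lem}\label{regular}
For some $c=c(\kappa)>0$, all but $O(M^{2-c}U^2)$ edges are $\kappa$-regular.
\end{lem}

\begin{proof}
Fix $\gamma$ and let $p$ be $q$ or $\ell$. There are $O(D^{1+\epsilon}/p)$ lattices with $p\mid d$. In any other lattice (\ref{points}) shows that each class of matrices modulo $p$ contains $O((U/Vp)^4)$ values of $B'$, and only $O(p^3)$ classes violate (i). So (i) fails for $O(M^{2+\epsilon}U^2V^{-2})$ edges.

It remains to count triples $(\lambda,x_1,x_2)$ for which (ii) fails, where $x_1,x_2\in\lambda$ are independent and of length $O(M)$. Each $\lambda$ has $O(U^2)$ points of this length. Put $J=M^{\kappa/6}$. By (\ref{short}) we may assume that $\min\lambda\geq D^{1/2}/J$. If $d/d_e>J$ then some divisor $h\gg J^{1/2}$ of $d_0$ divides $m_iz_i$, for $i=1$ or $2$. This puts $x_i$ in one of $O(M^\epsilon)$ sublattices of $\lambda$ of index $\gg J^{1/2}$, each having $O(U^2J^{-1/2}+UV)$ relevant points. We may therefore also assume that $d/d_e\leq J$.

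Let $0\neq\vy\in\Lambda_e$ with $\|\vy\|<D^{1/2}M^{-\kappa}$. Then $x=(m,n)=y_2x_1-y_1x_2$ is a nonzero point of $\lambda$ with
$$\|x\|\ll D^{1/2}M^{1-\kappa},\qquad n\equiv\rho m\pmod{d_e^2}.$$
We count all such $x$ by Lemma \ref{count}, with $\cR=\{m,n,f\}$. Let $\dot x$ be admissible, let $p\mid d_e$, and write $x=p^ax_0$ with $p\nmid x_0$. If $a\geq2$ then $p\mid\dot x$ by (\ref{local}). If $a\leq1$ then $x_0\in\lambda(p,\rho)$ and $v_p(f(x))\geq(k-1)a+2$. By (\ref{local}) we then have $p\mid\nabla f(x_0)\cdot\dot x$. In both cases $\dot n\equiv\rho\dot m\pmod p$.

Thus $\dot x$ lies in $\lambda(d_e,\rho)$, whose minimum is at least $D^{1/2}/J^2$. Lemma \ref{count} shows that there are $O(M^{2-2\kappa+\epsilon}J^4)$ points $x$, and the same bound follows for pairs $(\lambda,x)$.

Fix such a pair. One of the $x_i$, say $x_1$, is not parallel to $x$. Since $\det(x_1,x_2)$ divides $\det(x_1,x)\neq0$, the point $x_2$ lies on one of $O(M^\epsilon)$ lines parallel to $x_1$. Grouping the $x_1$ according to the primitive vector $x^*\in\lambda$ in their direction, we see that the number of $(x_1,x_2)$ is
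$$\ll M^\epsilon\sum_{x^*\in\lambda,\ 0<\|x^*\|\ll M}\frac{M^2}{\|x^*\|^2}\ll M^\epsilon J^2U^2.$$
The total is $O(M^{2-\kappa+\epsilon}U^2)$.
\end{proof}

Call a nonzero integer polynomial \emph{moderate} if its degree is $O(1)$ and its coefficients are $M^{O(1)}$. Factors and nonzero resultants of moderate polynomials are moderate. By Cramer's rule, rational points of height $M^{O(1)}$ which satisfy an equation of bounded degree also satisfy a moderate one.

A \emph{cell} is the set of $\kappa$-regular edges with given values of $\vm$ and of $\vn\bmod q$. To it we attach the linear form $\Delta(\vy)=\det(\vm,\vy)$.

\begin{lem}\label{cell}
A cell contains $O(M^{3\kappa}Y^2)$ edges, so that a vertex lies on $O(M^{3\kappa}U^2)$ edges which are $\kappa$-regular. The number of edges in a cell
\begin{enumerate}
\item[(a)] with $\vn$ on a given curve of bounded degree is $O(M^{3\kappa}Y)$;
\item[(b)] with $h\mid d_e$, for a given $h$, is $O(M^{3\kappa}(Y^2/h+Y))$;
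\item[(c)] with $\ell\mid R(\vn)$, for a given moderate $R$ not divisible by $\Delta$ in $\Q[\vy]$, is $O(M^{3\kappa}Y^2V^{-2})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h\leq2M^2$ be coprime to $q$. Consider the edges with $\vn\equiv\vn_0\pmod{qh}$ and $(h;d_e)\leq h_0$. Apply Lemma \ref{count} to the variable $\vn$, putting $r_e$ and the coordinates of $(\vn-\vn_0)/qh$ into $\cR$. Admissible vectors lie in $\Lambda_e\cap qh\Z^2$. This is a sublattice of $q\Lambda_e$ of index $h^2/(h;d_e)$. By (\ref{points}), (ii) and (\ref{dual}) the number of edges is
\begin{equation}\label{class}
\ll M^{2\kappa+\epsilon}(Y^2h_0h^{-2}+Y).
\end{equation}
The case $h=1$ is the first assertion.

For (a), take a moderate squarefree equation vanishing at the points in question. Remove its $O(1)$ singular points and add it to $\cR$, with its coefficients as parameters. Admissible vectors then lie on a line, so only the second term of (\ref{class}) remains.

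In (b) we have $\vn\equiv\rho\vm\pmod h$, which leaves $O(M^\epsilon)$ classes modulo $h$. We use (\ref{class}) with $h_0=h$.

In (c), condition (i) gives $\vn\equiv t\vm\pmod\ell$ for some $t$. The polynomial $R(t\vm)$ is moderate, so it vanishes identically modulo only $O(1)$ of the primes $\ell$. There are thus $O(V^2)$ pairs $(\ell,t\bmod\ell)$. To each we apply (\ref{class}) with $h=\ell$ and $h_0=1$.
\end{proof}

\subsection{The Dual Lattices}

Let $0<\eta\leq1$. Call a vertex \emph{bad} if there is a $\xi\in\R^2$ with the following property: for at least $U^2M^{-\kappa}$ of the $\kappa$-regular edges $e$ at the vertex, some $\omega_e\in\Lambda_e^*$ has $\|\omega_e-\xi\|\leq1/M$ and has order greater than $M^\eta$ modulo $\Z^2$. The next lemma is the main step in the proof.

\begin{lem}\label{bad}
If $\kappa$ is small enough in terms of $\tau$ and $\eta$, then there are $O(M^{2-\kappa})$ bad vertices.
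\end{lem}

\begin{proof}
Suppose that $M$ is large and that more than $M^{2-\kappa}$ left vertices are bad. For each of them fix $\xi(\vm)\in[0,1]^2$ and the vectors $\omega_e$. We work only with the corresponding edges, of which there are at least $M^{2-2\kappa}U^2$. There are $O(M^2q^2)$ cells, so we can afford to discard
\begin{equation}\label{afford}
O\big(M^{4\kappa}Y^2(V^{-2}+M^{-\eta/2})\big)
\end{equation}
edges from each. We will show that on each cell $\omega_e$ is an algebraic function of $\vn$, and then obtain a contradiction from its singularities.

\medskip\noindent\emph{Step 1: algebraicity.} Fix a cell and one of its edges, with right vertex $\vn_0$ and vector $\omega_0$. Consider the points $(\vn,\omega_e)\in\Q^4$. By (\ref{taylor}), for $p\mid d_e$ the vectors
$$\vy_1=(f(x_1),0),\qquad\vy_2=(m_2^{k-1},m_1^{k-1}r_e)$$
form a basis of $\Lambda_e\otimes\Z_p$. Put into $\cR$ the functions $r_e$, $\omega\cdot\vy_1$, $\omega\cdot\vy_2$ and the coordinates of $(\vn-\vn_0)/q$ and $\omega-\omega_0$.

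Let $(\dot\vn,\dot\omega)$ be admissible and nonzero. Then $\dot\vn\in q\Lambda_e$, so if $\dot\vn\neq0$ we have $\|\dot\vn\|/M\gg M^{-\kappa}/Y$. If $\dot\vn=0$ then (\ref{local}) shows that $\dot\omega\in\Z_p^2$ for $p\nmid d_e$, and that $\dot\omega\cdot\vy_i\in\Z_p$ for $p\mid d_e$. Hence $\dot\omega\in\Lambda_e^*$, and by (\ref{dual}) the size of the vector is $\gg M\|\dot\omega\|\gg UM^{-\kappa}$.

In a lattice $\Gamma$ of admissible vectors of rank at least $3$, the sublattice $\dot\vn=0$ has rank at least $1$ and corank at most $2$. So (\ref{filter}) gives $\Pi(\Gamma)\gg M^{-4\kappa}U/Y^2\gg V^2$. By Lemma \ref{algebraic} there are moderate polynomials $P_1,P_2$ with $P_i(\vn,\omega_{e,i})=0$ throughout the cell.

Keeping a fixed positive proportion of the edges of each cell, we may suppose that each $P_i(\vy,T)$ is irreducible. If it is independent of $T$ then the points $\vn$ lie on a curve. The same is true if it is not absolutely irreducible, since its rational zeros are then zeros of $\partial P_i/\partial T$. By Lemma \ref{cell}(a) we may discard such cells.

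Say that an element of $\overline{\Q(\vy)}$ is \emph{singular} at a nonconstant irreducible $G\in\Z[\vy]$ if it has a pole at some place above $G$, or generates an extension ramified at such a place. This property is invariant under conjugation, and the elements which are not singular at $G$ form a $\Q$-vector space. The \emph{singular curves} of the cell are the $G$, up to sign, at which a root of $P_1$ or $P_2$ is singular. They divide a leading coefficient or a discriminant, so they are moderate and there are $O(1)$ of them.

\medskip\noindent\emph{Step 2: cells with no singular curve other than $\Delta=0$.} For each edge, one coordinate of $\omega_e$ has denominator greater than $M^{\eta/2}$. Consider the edges for which this is the $i$th. Let $\phi$ be a root of $P_i$, of degree $a$. The complement of a line in $\C^2$ has fundamental group $\Z$, so $\phi\in\C[\vy,\Delta^{\pm1/a}]$. There are three cases.

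If $\phi$ is a polynomial then $P_i=bT-R(\vy)$ with $b\in\Z$. The denominator of $\omega_{e,i}$ divides both $b$ and $d_e$. We apply Lemma \ref{cell}(b) to each divisor $h>M^{\eta/2}$ of $b$.

If $a=1$ but $\phi$ is not a polynomial, then $P_i=b\Delta_0^sT-R(\vy)$. Here $\Delta_0$ is the primitive part of $\Delta$, $s\geq1$, and $\Delta_0\nmid R$. Since $\ell\mid\Delta_0(\vn)$ and $\omega_{e,i}$ is $\ell$-integral, we have $\ell\mid R(\vn)$. We apply Lemma \ref{cell}(c).

If $a>1$, put $\psi=\phi-a^{-1}\operatorname{Tr}\phi$. Subtracting the trace removes the integer powers of $\Delta$. Hence all conjugates of $\psi$ have the same order $s/a$ along $\Delta=0$, where $a\nmid s$. The function $\psi^a/\Delta^s$ therefore satisfies a moderate equation over $\Z[\vy]$ whose first and last coefficients are not divisible by $\Delta$. Its value at $(\vn,\omega_{e,i})$ is a rational number, which cannot be an $\ell$-adic unit because $\ell\,\|\,\Delta(\vn)$. So $\ell$ divides the value at $\vn$ of one of those two coefficients, and Lemma \ref{cell}(c) applies again.

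In every case the number of edges is bounded by (\ref{afford}), so we discard these cells. By Lemma \ref{cell}(c) we may also assume that, for every remaining edge,
\begin{equation}\label{unit}
\ell\nmid G(\vn)\quad\text{for each singular curve $G$ other than $\Delta=0$.}
\end{equation}
There are still $\gg M^{2-2\kappa}U^2$ edges.

\medskip\noindent\emph{Step 3: varying $\gamma$.} Say that $(\lambda,B')$ is \emph{joined} to $\gamma$ if $(\lambda,\gamma,B')$ is a remaining edge. By (\ref{pairs}) there are $\gg M^{2-2\kappa}U^2V^{-4}$ pairs which are each joined to at least $M^{-3\kappa}V^4$ matrices. Let $\vm',\vn'$ be the columns of $B'$. Fixing $\vm'$ and $\vn'\bmod q$ suitably, we obtain a set $\cs$ of such pairs with
$$\#\cs\gg M^{-2\kappa}Y^2V^{-2}.$$
Each $\gamma$ joined to a member of $\cs$ now determines a cell and a vector $\xi_\gamma=\xi(\gamma\vm')$. Let $\Sigma(\gamma)$ be the nonempty set of curves $G(\gamma\vy)=0$, where $G$ runs over the singular curves of that cell other than $\Delta=0$. For any other $\gamma$ put $\xi_\gamma=0$ and $\Sigma(\gamma)=\emptyset$. The line $\Delta(\gamma\vy)=0$ is the same for all $\gamma$, and belongs to no $\Sigma(\gamma)$.

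We claim that a given curve belongs to $\Sigma(\gamma)$ for only $O(V^2)$ matrices $\gamma$. Let $G'$ be its primitive equation, which we may assume is moderate. If $G(\gamma\vy)=bG'(\vy)$ then $b$ is an integer, and $\ell\nmid b$ by (\ref{unit}). As $\gamma$ has rank one modulo $\ell$, the reduction of $G'$ is a polynomial in the linear form spanning the rows of $\gamma$ modulo $\ell$. For all but $O(1)$ primes $\ell$ this reduction is nonconstant. It then determines the row lattice of $\gamma$, leaving $O(1)$ matrices. Each exceptional prime contributes $O(V^2)$ matrices, so the claim follows.

Let $t=\lceil5/\tau\rceil$. Sort the tuples $(\gamma_1,\dots,\gamma_t)\in\cg^t$ into $O(M^3)$ classes, according to which square of a grid of side $1/M$ contains $\sum\gamma_i^T\xi_{\gamma_i}$. Choose $(\gamma_i)$ uniformly at random, and then choose $(\gamma_i')$ uniformly from the same class. Note that $(\gamma_i')$ is also uniform on $\cg^t$. Let $Z$ be the number of members of $\cs$ joined to all $2t$ matrices. Cauchy's inequality over the classes gives
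\begin{equation}\label{lower}
\mathbb E Z\gg M^{-6\kappa t}\#\cs.
\end{equation}

Take a pair counted by $Z$, and let $e_i,e_i'$ be its edges. The vector
$$\Omega=\sum_i\gamma_i^T\omega_{e_i}-\sum_i\gamma_i'^T\omega_{e_i'}$$
has length $O(V/M)$. Put $\vz'=(\vn'-\rho\vm')/d_0$ and $\Lambda'=\Z\vz'+d_0\Z^2$. Each edge has $\vz=\gamma\vz'$, so that $\gamma\Lambda'\subseteq\Lambda_e$. Hence $\Omega\in\Lambda'^*$. On the other hand $\Lambda'$ contains $(d_0/d_e)\ell\gamma^{-1}\Lambda_e$, and so has two independent vectors of length $O(M^{3\kappa}VD^{1/2})$. Their products with $\Omega$ are integers which are $O(M^{3\kappa}V^2/U)$. It follows that $\Omega=0$.

By the claim, two of the sets $\Sigma(\gamma_i')$ meet with probability $O(1/V)$. Also, given $(\gamma_i)$, there are $O((\#\cg/V)^t)$ tuples $(\gamma_i')$ for which every $\Sigma(\gamma_i')$ meets $\bigcup_j\Sigma(\gamma_j)$. The class of $(\gamma_i)$ has at least $(\#\cg)^tM^{-4}$ members except with probability $O(1/M)$, and $V^t\geq M^5$. Therefore, outside an event of probability $O(1/V)$, some $\Sigma(\gamma_i')$ is disjoint from the other $2t-1$ sets.

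Suppose that this happens and that $Z>0$. In the formula for $\Omega$, replace the coordinates of each $\omega$ by arbitrary roots in $\overline{\Q(\vy)}$ of the corresponding polynomials $P_1(\gamma\vy,T)$ and $P_2(\gamma\vy,T)$. The resulting vector is never zero, since at a curve of $\Sigma(\gamma_i')$ exactly one of its $2t$ terms has a singular coordinate.

Choose a rational linear form which vanishes at none of these vectors, and multiply together its values over all choices of roots. The product is a nonzero element of $\Q(\vy)$ of bounded degree. Since $\Omega=0$, at each $\vn'$ counted by $Z$ either this product or one of the leading coefficients vanishes. Lemma \ref{cell}(a), applied in the cell of $\gamma_1$, gives $Z\ll M^{3\kappa}Y$. Consequently
$$\mathbb E Z\ll V^{-1}\#\cs+M^{3\kappa}Y\ll V^{-1}\#\cs.$$
This contradicts (\ref{lower}) when $6\kappa t<\tau$.
\end{proof}

\subsection{Counting Paths}

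Our paths begin and end at left vertices, and they may repeat edges.

\begin{lem}\label{paths}
Let $0<\eta\leq1$. There are an even integer $j$ and a $c>0$, depending only on $\tau$ and $\eta$, and a set $\ce$ containing all but $O(M^{2-c}U^2)$ edges, with the following property. The paths of length $j$ in $\ce$ can be divided into two types so that
\begin{enumerate}
\item each vertex is an endpoint of $O(U^{2j}/M)$ paths of the first type;
\item any two vertices are joined by $O(U^{2j}M^{-2+3\eta})$ paths of the second type.
\end{enumerate}
\end{lem}

\begin{proof}
Define bad vertices using a value $\kappa_0$ for which Lemma \ref{bad} holds. Take an even $j\geq1+4/\kappa_0$ and put $\kappa=\eta/4j\leq\kappa_0/16$. Let $\ce$ be the set of $\kappa$-regular edges with no bad vertex. Lemmas \ref{regular}, \ref{cell} and \ref{bad} give the bound for the number of omitted edges.

Given a path $e_1,\dots,e_j$, with roots $\rho_i$, and classes $\omega_i\in\Lambda_{e_i}^*/\Z^2$, let $e_i$ assign $\omega_i$ to its right vertex and $-\rho_i\omega_i$ to its left vertex. These two classes have the same order. Call $(\omega_i)$ a \emph{resonance} if, at each of the $j-1$ interior vertices, the two classes assigned there have sum within $1/M$ of $\Z^2$. By (\ref{dual}), a resonance is determined by any one of its terms. The path is of the first type if it has a resonance in which every $\omega_i$ has order greater than $M^\eta$.

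Starting from a given vertex there are $O(M^{3\kappa}U^2D)$ choices for $e_1$ and $\omega_1$. Since no vertex is bad, each later edge of a path of the first type can be chosen in at most $U^2M^{-\kappa_0}$ ways. This proves the first assertion.

A path of the second type has at most $jM^{2\eta}$ resonances. Fix the endpoints and apply Lemma \ref{count} to the interior vertices, with every $r_{e_i}$ in $\cR$. These vertices determine the path up to $O(M^\epsilon)$ possibilities. We must count vectors in $\Z^{2(j-1)}$ of length $O(M^{1+\epsilon})$ which satisfy the $j$ conditions of Lemma \ref{tangent}.

Detect the $i$th condition by averaging over the characters $\omega_i$ of $\Z^2/\Lambda_{e_i}$. At each interior vertex, majorise the range of summation by a nonnegative smooth function whose Fourier transform is supported in the disc of radius $1/M$. After Poisson summation only resonances contribute. The number of vectors is therefore
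$$\ll M^{2(j-1)+2\eta+\epsilon}\prod_id_{e_i}^{-1}\ll U^{2j}M^{-2+2\eta+2\kappa j+\epsilon},$$
and the second assertion follows.
\end{proof}

\subsection{Returning to the Sum}

We now prove Theorem \ref{bilinear}. Put $F(m,n)=\alpha_m\beta_n$. Since each point lies in $O(N^\epsilon)$ lattices,
\begin{equation}\label{trivial}
\sum_{\lambda\in\cl(D)}\sum_{x\in\lambda}\big(|F(x)|+|F(x)|^2\big)\ll N^{2+\epsilon}.
\end{equation}
By (\ref{points}) and (\ref{short}), the lattices outside $\cl$ contain $O(N^{2+\epsilon}V^{-2})$ points of $[1,N]^2$ in total. By Cauchy's inequality they contribute $O(N^{2+\epsilon}/V)$. Write the contribution of $\cl$ as
$$\theta N^2=\sum_{\lambda\in\cl}\Big|\sum_{x\in\lambda}F(x)\Big|=\sum_{\lambda\in\cl}c_\lambda\sum_{x\in\lambda}F(x),\qquad|c_\lambda|=1.$$

Let $u\sim W$ be an integer, let $\gamma\in\cg$, and put $w=(u,1)\gamma$. Then
$$|w_1|\asymp|w_1|-|w_2|\asymp VW.$$
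The vector $w$ is primitive, as $(w_1;w_2)$ divides $\ell>|w_1|$. Given $x\in\lambda\cap[1,N]^2$, the equation $wB'=x$ confines the second row of $B'$ to a coset of $w_1\lambda$ and determines the first row. If $C_1$ is large enough then the first row is automatically in the required range. By (\ref{points}) the number of $B'$ is
$$\frac{4M^2}{V^2w_1^2d}\big(1+O(1/V)\big).$$
The leading factor is independent of $x$ and is $\asymp U^2V^{-4}W^{-2}$.

Define functions on the vertices by $a_u(\vm)=\alpha_{um_1+m_2}$ and $b_u(\vn)=\beta_{un_1+n_2}$, so that $a_u(\vm)b_u(\vn)=F(wB')$ and $\|a_u\|,\|b_u\|\ll M$. Summing over $\lambda$ and $\gamma$ and using (\ref{trivial}), we obtain
$$\frac{\theta}{\log M}\ll\frac1{M^2U^2}\Big|\sum_ec_\lambda a_u(\vm)b_u(\vn)\Big|+\frac{M^\epsilon}V,\qquad\sum_e|a_u(\vm)b_u(\vn)|^2\ll M^{2+\epsilon}U^2.$$
Apply Lemma \ref{paths} with $\eta=\tau/24$. By Cauchy's inequality, restricting the first sum to $\ce$ introduces a further error $O(M^{-c/2+\epsilon})$. Let $K$ be the matrix whose $(\vm,\vn)$ entry is the sum of $c_\lambda$ over the edges of $\ce$ joining $\vm$ to $\vn$. It suffices to find one $u$ for which
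$$\theta_u=M^{-2}U^{-2}|a_u^TKb_u|$$
is bounded by a negative power of $M$.

The matrix $KK^*$ is positive semidefinite, so the inequalities of Cauchy and H\"older give
$$\theta_u^j\ll M^{-2}U^{-2j}\,a_u^T(KK^*)^{j/2}\overline{a_u}.$$
The entries of $(KK^*)^{j/2}$ are sums of numbers of modulus $1$ over paths of length $j$. The paths of the first type give a matrix whose absolute row and column sums are $O(U^{2j}/M)$, so they contribute $O(1/M)$. Averaging over $u\sim W$, we deduce that
\begin{align*}
\mathbb E_u\theta_u^j&\ll M^{-1}+M^{-4+3\eta}\sum_{\vm,\vm'}\big|\mathbb E_u\,a_u(\vm)\overline{a_u(\vm')}\big|\\
&\ll M^{-1}+M^{-2+3\eta}\big(\mathbb E_{u,u'}|\langle a_u,a_{u'}\rangle|^2\big)^{1/2}.
\end{align*}
If $u\neq u'$ and $u'm_1+m_2$ is fixed, then $um_1+m_2$ runs through an arithmetic progression. Hence
$$|\langle a_u,a_{u'}\rangle|\leq N^{2-\sigma}\ll M^2/W.$$
Including the diagonal terms, we conclude that $\mathbb E_u\theta_u^j\ll M^{3\eta}W^{-1/2}=M^{-\tau/8}$. Theorem \ref{bilinear} follows.

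\section{Level of Distribution}\label{sec:lod}

For squarefree $d$ let
$$A_d(N)=\#\{p_1,p_2\leq N:d\mid f(p_1,p_2)\},\qquad M_d(N)=\frac{\nu(d)}{\varphi(d)}\pi(N)^2.$$

\begin{thm}\label{lod}
For any $\delta\in(0,1)$ and $A>0$ we have
$$\sum_{d\leq N^{2-\delta}}\mu^2(d)\,|A_d(N)-M_d(N)|\ll\frac{N^2}{(\log N)^A}.$$
\end{thm}

The estimate is false for $\delta=0$. Indeed, for primes $d\sim N^2/2$ we have $M_d(N)<1/2$ whereas $A_d(N)$ is an integer.

We begin with arbitrary sequences. Write $e(\theta)=e^{2\pi i\theta}$ and $\hat\alpha(\theta)=\sum\alpha_me(m\theta)$. In this section $q$ is a variable denominator and $R=N^{\delta/100}$. Put
$$E_{d,\rho}(\alpha,\beta)=\sum_{(m,n)\in\lambda(d,\rho)}\alpha_m\beta_n-\frac1d\sum_{\substack{q\mid d\\q\leq R}}\ \sum_{\substack{a\bmod q\\(a;q)=1}}\hat\alpha\Big(-\frac{a\rho}q\Big)\hat\beta\Big(\frac aq\Big).$$

\begin{lem}\label{general}
There is a $c=c(\delta)>0$ such that, for all complex sequences $\alpha,\beta$ supported on $[1,N]$,
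$$\sum_{d\leq N^{2-\delta}}\mu^2(d)\sum_\rho|E_{d,\rho}(\alpha,\beta)|\ll N^{1-c}\|\alpha\|\|\beta\|.$$
\end{lem}

\begin{proof}
Normalise so that $\|\alpha\|^2=\|\beta\|^2=N$. Divide $[1,N]$ into $[R]$ intervals $I$ of length $\asymp N/R$. Consider the $O(R^3)$ sequences $1_I(m)e(-m\theta)$, where $\theta\in\Q/\Z$ has denominator at most $R$. Let $\alpha^\sharp$ be the orthogonal projection of $\alpha$ onto their span, and let $\alpha^\flat=\alpha-\alpha^\sharp$. Treat $\beta$ in the same way.

A progression of difference greater than $R$ has $O(N/R)$ terms in $[1,N]$. In the sum of $\alpha^\flat$ over any other progression, only the first and last intervals $I$ which it meets can contribute. In either case the sum is $O(NR^{-1/2})$. Also $\widehat{\alpha^\flat}(a/q)=0$ for $q\leq R$. Theorem \ref{bilinear} therefore deals with $E_{d,\rho}(\alpha^\flat,\beta)$ and $E_{d,\rho}(\alpha^\sharp,\beta^\flat)$.

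The Gram matrix of our sequences has diagonal entries $\asymp N/R$ and other entries $O(R^2)$. So the coefficients of $\alpha^\sharp$ and $\beta^\sharp$ are $O(R^{1/2})$. Take one pair of sequences, given by $(I,\theta)$ and $(I',\theta')$. The character $e(-m\theta-n\theta')$ has order at most $R^2$, and it is trivial on $\lambda=\lambda(d,\rho)$ exactly when $d\theta'$ and $\theta+\rho\theta'$ are integers. Let $X$ be $|I||I'|/d$ in that case and $0$ otherwise.

Applying (\ref{points}) to the cosets of the kernel, we see that the first term of $E_{d,\rho}$ for this pair is $X+O(R^2N/\min\lambda)$. The second is $X+O(R^4N/d)$. By (\ref{short}) the total contribution of $(\alpha^\sharp,\beta^\sharp)$ is $O(R^{11}N^{2-\delta/2+\epsilon})$, which is acceptable.
\end{proof}

We can now prove Theorem \ref{lod}. If $p_1$ or $p_2$ divides $f(p_1,p_2)$ then either $p_1=p_2$ or one of them divides $f(1,0)f(0,1)$. There are $O(N)$ such pairs, and they contribute $O(N^{1+\epsilon})$ altogether. Every other pair counted by $A_d(N)$ lies in exactly one $\lambda(d,\rho)$. It is therefore enough to evaluate the main terms in Lemma \ref{general} when $\alpha=\beta=\chi$, the indicator function of the primes up to $N$.

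Let $L$ be a large power of $\log N$. We have
\begin{equation}\label{multiples}
\sum_{d\leq N^2,\ q\mid d}\frac{\mu^2(d)\nu(d)}d\ll q^{-1/2}(\log N)^{O(1)}.
\end{equation}
For $Q\leq R$ the large sieve gives $\sum_{q\sim Q}\sum_{(a;q)=1}|\hat\chi(a/q)|^2\ll N^2$. By Cauchy's inequality the terms with $q>L$ thus contribute $O(N^2L^{-1/2}(\log N)^{O(1)})$.

For $q\leq L$ the Siegel--Walfisz theorem allows us to replace $\hat\chi(a/q)$ by $\mu(q)\pi(N)/\varphi(q)$, saving any power of $\log N$. We are left with
$$\frac{\nu(d)\pi(N)^2}{d}\sum_{q\mid d,\ q\leq L}\frac1{\varphi(q)}.$$
By (\ref{multiples}) we may drop the condition $q\leq L$, at a total cost of $O(N^2L^{-1/2}(\log N)^{O(1)})$. The result is $M_d(N)$, and Theorem \ref{lod} follows.

To count prime factors with multiplicity we need the following estimate, which is essentially \cite[Lemma 3.4]{irving}.

\begin{lem}\label{square}
For $\delta\in(0,1)$ there are $O(N^{2-\delta/3})$ pairs $p_1,p_2\leq N$ such that $p^2\mid f(p_1,p_2)$ for some prime $p\in[N^\delta,N^{2-\delta}]$.
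\end{lem}

\begin{proof}
Apart from $O(N)$ pairs we have $p\nmid p_1p_2$. The pair then lies in the sublattice of some $\lambda(p,\rho)$ obtained by lifting $\rho$ to a root modulo $p^2$. This has $O(N^2/p^2+N/\min\lambda(p,\rho))$ points in $[1,N]^2$, and we sum using (\ref{short}).
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\ca$ be the sequence of values $|f(p_1,p_2)|$ with $p_1,p_2\leq N$, and let $\ca_p$ consist of those divisible by $p$. Write $S(\cdot,z)$ for the number of terms with no prime factor below $z$. The hypothesis says that $\nu(p)<p-1$ for all $p$. By the prime ideal theorem the density $\nu(p)/(p-1)$ has dimension $1$, and
$$G(z)=\prod_{p<z}\Big(1-\frac{\nu(p)}{p-1}\Big)=\frac{c_f+o(1)}{\log z},\qquad c_f>0.$$

We use Richert's weights $w_p=1-\log p/\log y$ from \cite{richert}. Suppose that $l$ has no prime factor below $z$ and no repeated prime factor below $y$. Then its total number of prime factors satisfies
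\begin{equation}\label{weights}
\Omega(l)\leq\frac{\log l}{\log y}+\sum_{p\mid l,\ z\leq p<y}w_p.
\end{equation}

Take $Q=N^{2-\delta}$, $z=Q^{1/4}$ and $y=Q^{1-\delta}$, with $\delta$ small. By Theorem \ref{lod} we may apply the linear sieve \cite[Theorem 11.13]{opera} to $\ca$ with level $Q$, and to the sequences $\ca_p$ with level $Q/p$. Its upper bound function is $2e^{\gamma_0}/s$ for $s\leq3$, where $\gamma_0$ is Euler's constant. Its lower bound function is $2e^{\gamma_0}\log(s-1)/s$ for $2\leq s\leq4$. With $X=\frac12e^{\gamma_0}\pi(N)^2G(z)$ we obtain
$$S(\ca,z)\geq(\log3+o(1))X$$
and
$$\sum_{z\leq p<y}w_pS(\ca_p,z)\leq\Big(\int_{1/4}^{1-\delta}\frac{1-t/(1-\delta)}{t(1-t)}\,dt+o(1)\Big)X\leq(\log4+o(1))X.$$

Since $\log3>\frac34\log4$, there are $\gg N^2(\log N)^{-3}$ terms $l$ of $\ca$ which have no prime factor below $z$ and for which the sum in (\ref{weights}) is less than $4/3$. By Lemma \ref{square} we may remove those with a repeated prime factor below $y$. If $\delta$ is small enough, the rest satisfy
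$$\Omega(l)\leq\frac k{(2-\delta)(1-\delta)}+\frac43+o(1)<\frac{k+3}2\leq[k/2]+2.$$
This proves Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{oneprime}]
Let $a$ be the product of the finitely many primes with $\nu(p)=p-1$. By hypothesis none of them divides $f(1,0)$. Theorem \ref{main} therefore applies to the form $f(x,ay)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Take $z=N^{1/10}$ and $y=N^{2-1/\sqrt k}$, and put $X=\pi(N)^2G(z)$. The Bombieri--Vinogradov theorem, applied to $p_2$, gives $\ca$ the level $N^{2/5}$. So $S(\ca,z)\geq X/2$ for large $N$.

For $p=N^t\in[z,y)$ put $w=(N^2/p)^{1/100}$. In each $\lambda(p,\rho)\cap[1,N]^2$ we sift the values $mnf(m,n)$ by the primes below $w$, using the upper bound $\beta$-sieve of dimension $3$ and level $w^{10}$. By (\ref{points}), the number of points which remain is at most
$$C_2\frac{N^2G(w)}{p(\log w)^2}+O\Big(\frac{w^{30}N}{\min\lambda(p,\rho)}\Big),$$
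where $C_2$ is absolute. By (\ref{short}) the error terms, summed over $p$ and $\rho$, are smaller than $N^2$ by a power of $N$. So is the contribution of the pairs with $\min(p_1,p_2)<N^{1/50}$. As $w_p\leq(2-t)/2$, we find that
$$\sum_{z\leq p<y}w_pS(\ca_p,z)\leq C_3X\int_{1/10}^{2-1/\sqrt k}\frac{dt}{t(2-t)^2}\leq C_4\sqrt k\,X$$
with absolute constants $C_3,C_4$. The sum in (\ref{weights}) is thus at most $4C_4\sqrt k$ for at least $X/4$ of the terms counted by $S(\ca,z)$. Since $\log l/\log y\leq k/2+O(\sqrt k)$, the result follows from Lemma \ref{square} and (\ref{weights}).
\end{proof}

\end{document}
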